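\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\title[Arbitrary components without external short paths]{The structure of algebras with an Auslander-Reiten component without external short paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

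\begin{document}

\begin{abstract}
We describe the module category around an arbitrary Auslander-Reiten component without external short paths, removing the semi-regularity hypothesis from a theorem of Jaworska, Malicki and Skowro\'nski. Over its support algebra such a component is separating up to a family of stable tubes, and all other components come from two quasi-tilted quotient algebras. We also answer two questions of these authors. A component without external short paths need not be almost periodic. Over an algebraically closed field, an algebra in which only finitely many components have external short paths is tame of linear growth.
\end{abstract}

\maketitle

\section{Introduction and the main results}

All algebras in this paper are basic artin algebras, not necessarily connected, and all modules are finitely generated right modules. We write $\modd A$ for the module category of an algebra $A$, $D$ for the standard duality, $\Gamma_A$ for the Auslander-Reiten quiver, and $\tau$, $\tau^-$ for the Auslander-Reiten translations. A component of $\Gamma_A$ is \emph{semi-regular} if it has no projective module or no injective module, and \emph{almost periodic} if it has only finitely many non-periodic $\tau$-orbits. It is \emph{generalized standard} if the infinite radical of $\modd A$ vanishes between its modules, and in that case it is almost periodic \cite{S}. An algebra is \emph{quasi-tilted} if its global dimension is at most two and each indecomposable module has projective or injective dimension at most one \cite{HRS}.

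Let $\cC$ be a union of components of $\Gamma_A$. An \emph{external short path} of $\cC$ is a pair of non-zero homomorphisms $X\to Y\to Z$ between indecomposable modules, where $X,Z\in\cC$ and $Y\notin\cC$. We call $\cC$ \emph{sincere} if every simple module is a composition factor of a module in $\cC$, and \emph{faithful} if its annihilator $\ann_A(\cC)$ is zero.

Stable tubes without external short paths were studied by Reiten and Skowro\'nski \cite{RS}. Jaworska, Malicki and Skowro\'nski \cite[Theorems 1.1 and 1.2]{JMS} then treated all semi-regular components $\cC$ without external short paths. They proved that $A/\ann_A(\cC)$ is quasi-tilted, and that $\cC$ is a connecting component or a tube of a separating family. In particular, $\cC$ is generalized standard, which can fail without semi-regularity \cite[Example 2.6]{JMS}. Later, Malicki and Skowro\'nski \cite{MS} attached left and right quasi-tilted algebras to separating families of generalized standard components. Our first theorem assumes neither semi-regularity nor generalized standardness, and it has separation as a conclusion.

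For a union $\cC$ of components of $\Gamma_B$, let $B^{(l)}$ be the quotient of $B$ by the ideal generated by those primitive idempotents whose projective module lies in $\cC$. Define $B^{(r)}$ in the same way, using injective modules. Either algebra may be zero.

\begin{theorem}\label{thm1}
Let $A$ be an algebra, let $\cC$ be a component of $\Gamma_A$, or any non-empty union of components, without external short paths, and let $B=A/\ann_A(\cC)$. Then $\ann_A(\cC)$ is generated by an idempotent, and there is a decomposition into unions of components
\[\Gamma_B=\cP\vee(\cC\vee\cT)\vee\cQ\]
with the following properties.
\begin{itemize}
\item[(i)] $\cT$ is a (possibly empty) family of pairwise orthogonal generalized standard stable tubes, and $\Hom_B(\cC,\cT)=0=\Hom_B(\cT,\cC)$.
\item[(ii)] $\Hom_B(\cC\vee\cT\vee\cQ,\cP)=0$ and $\Hom_B(\cQ,\cC\vee\cT)=0$.
\item[(iii)] The modules in $\cP$ are cogenerated by $\cC$, those in $\cQ$ are generated by $\cC$, and every homomorphism from $\cP$ to $\cQ$ factors through $\add\cC$.
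\item[(iv)] The algebras $B^{(l)}$ and $B^{(r)}$ are quasi-tilted. Moreover, $\cP\vee\cT$ is a union of components of $\Gamma_{B^{(l)}}$ without injective modules, and $\cT\vee\cQ$ is a union of components of $\Gamma_{B^{(r)}}$ without projective modules.
\end{itemize}
\end{theorem}

Conversely, (i) and (ii) exclude external short paths in $\modd B$. So the theorem characterizes the sincere components without external short paths. If $\cC$ has no projective module then $B=B^{(l)}$, and if it has no injective module then $B=B^{(r)}$. In these cases we recover \cite[Proposition 3.2]{JMS}, from which the main theorems of \cite{JMS} are deduced. The following consequence is immediate.

\begin{corollary}\label{cor2}
A sincere component of $\Gamma_A$ without external short paths is faithful, and all other components of $\Gamma_A$ are semi-regular. If $A$ is not quasi-tilted, there is at most one such component.
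\end{corollary}

The introduction of \cite{JMS} asks whether every component without external short paths is almost periodic. The answer is negative, already for a component with one projective and one injective module.

\begin{theorem}\label{thm3}
Let $K$ be a field and let $A$ be the $8$-dimensional $K$-algebra given by the quiver and relations
\[1\ \underset{\beta}{\overset{\alpha}{\rightrightarrows}}\ 2\ \underset{\delta}{\overset{\gamma}{\rightrightarrows}}\ 3,\qquad \alpha\gamma=\alpha\delta=\beta\gamma=0.\]
\begin{itemize}
\item[(i)] No component of $\Gamma_A$ has an external short path.
\item[(ii)] One component of $\Gamma_A$ has infinitely many non-periodic $\tau$-orbits. It contains exactly one projective and exactly one injective module.
\item[(iii)] If $K$ is perfect, three simple modules is the minimum: over a finite dimensional $K$-algebra with at most two simple modules, every component without external short paths is almost periodic.
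\end{itemize}
\end{theorem}

A second question in \cite{JMS} is whether an algebra over an algebraically closed field must be tame if none of its components has an external short path. Assuming tameness, polynomial growth is obtained in \cite[Corollary 1.8]{JMS}. We prove tameness under a weaker hypothesis. Here \emph{linear growth} means that, for some $m$ and every $d$, almost all indecomposable modules of dimension $d$ lie in at most $md$ one-parameter families.

\begin{theorem}\label{thm4}
Let $A$ be a finite dimensional algebra over an algebraically closed field.
\begin{itemize}
\item[(i)] If only finitely many components of $\Gamma_A$ have external short paths, then $A$ is tame of linear growth.
\item[(ii)] If $\cC$ is a component of $\Gamma_A$ without external short paths, then $B=A/\ann_A(\cC)$ is tame if and only if $B^{(l)}$ and $B^{(r)}$ are tame.
\end{itemize}
\end{theorem}

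Theorem \ref{thm1} accounts for all $B$-modules outside $\cC$, but we do not classify the possible shapes of $\cC$ itself. Such a classification would have to include the Auslander-Reiten quivers of all connected representation-finite algebras, as well as the component in Theorem \ref{thm3}.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}, respectively. The last of these relies on a method of Chang and Tang \cite{CT}. General references are \cite{ASS}, \cite{ARS} and \cite{R}.

\section{Proof of Theorem \ref{thm1}}

We use the natural isomorphisms
\begin{equation}\label{AR}
\Ext^1(X,Y)\cong D\underline{\Hom}(\tau^-Y,X)\cong D\overline{\Hom}(Y,\tau X).
\end{equation}
The lower bar may be omitted if $\id Y\leqslant1$, and the upper bar if $\pd X\leqslant1$. Recall also that $\pd X\leqslant 1$ if and only if $\Hom(DA,\tau X)=0$, and that $\id Y\leqslant1$ if and only if $\Hom(\tau^-Y,A)=0$.

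Let $\cC$ be as in the theorem. Among the indecomposable modules $X\notin\cC$, let $\cP$ consist of those with $\Hom(X,\cC)\neq0$, let $\cQ$ consist of those with $\Hom(\cC,X)\neq0$, and let $\cT$ consist of the remaining ones. The hypothesis says that $\cP\cap\cQ=\emptyset$. The duality $D$ interchanges the roles of $\cP$ and $\cQ$, so every statement below has a dual, which we use freely.

The first lemma is known (see \cite[Theorem 1.6]{RSS}, \cite[Lemma 1.3]{RS} and \cite{JMS}). We include the short proof.

\begin{lemma}\label{chain}
If $X\in\cP$, then $\Hom(\cC,\tau X)=0$. Moreover, $\add\cC$ is closed under extensions.
\end{lemma}

\begin{proof}
Suppose that $\Hom(\cC,\tau X)\ne0$. Write the almost split sequence as
\[0\to\tau X\to E'\oplus E''\to X\to0,\]
where $E'$ collects the summands from $\cP$. Then $\Hom(\cC,E')=0=\Hom(E'',\cC)$. Hence $\tau X\to E'$ is not injective. Since it is irreducible or $E'=0$, it is surjective. Then $E''\to X$ is surjective too, which contradicts $\Hom(X,\cC)\neq0$.

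Now let $0\to Z\to E\to Z'\to0$ be exact with $Z,Z'\in\add\cC$, and let $U$ be an indecomposable summand of $E$. If $\Hom(Z,U)=0$, then $U$ is a summand of $Z'$. If $\Hom(U,Z')=0$, then $U$ is a summand of $Z$. Otherwise $U\in\cC$ by hypothesis.
\end{proof}

The next lemma is an analogue of the fact that a sincere module which is not the middle of a short chain is faithful \cite{RSS}. Fix a decomposition $1=e_1+\dots+e_n$ into primitive orthogonal idempotents.

\begin{lemma}\label{ann}
Let $I=\ann_A(\cC)$ and let $u$ be the sum of the $e_i\notin I$. Then $uIu=0$, and hence $I=A(1-u)A$.
\end{lemma}

\begin{proof}
Suppose that $0\neq a\in e_iIe_j$ with $e_i,e_j\notin I$. Then $a\in\rad A$, so $X=e_iA/aA$ is indecomposable and not projective, with minimal presentation $e_jA\to e_iA\to X\to 0$. For $Z\in\cC$ this presentation gives an exact sequence
\[0\to\Hom(X,Z)\to Ze_i\xrightarrow{\ \cdot a\ }Ze_j\to D\Hom(Z,\tau X)\to0,\]
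whose middle map is zero. Thus $\Hom(X,\cC)\neq0\neq\Hom(\cC,\tau X)$, and $X\in\cC$ by Lemma \ref{chain}. Let $E\to X$ be minimal right almost split, and lift $e_iA\to X$ to $E$. As $E\in\add\cC$, we have $Ea=0$. So the lift factors through $X$ and splits $E\to X$, a contradiction.
\end{proof}

The modules in $\cC$ form a union of components of $\Gamma_B$ without external short paths. So \emph{from now on we assume that $A=B$}. Choose a faithful module $M\in\add\cC$. It cogenerates $A$ and generates $DA$. Therefore the indecomposable projective modules lie in $\cP\cup\cC$, and the indecomposable injective modules lie in $\cC\cup\cQ$. By Lemma \ref{chain}, $\Hom(DA,\tau X)=0$ for $X\in\cP$, so
\begin{equation}\label{pdP}
\pd X\leqslant1\quad\text{for all }X\in\cP.
\end{equation}

\begin{lemma}\label{ext}
Let $X\notin\cC$ be indecomposable.
\begin{itemize}
\item[(a)] $X\in\cP$ if and only if $\Ext^1(\cC,X)\neq0$.
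\item[(b)] $X\in\cQ$ if and only if $\Ext^1(X,\cC)\neq0$.
\item[(c)] If $X\in\cP\cup\cT$, then the almost split sequence starting at $X$ exists and has its terms in $\add(\cP\cup\cT)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\Ext^1(\cC,X)\neq0$, then $X\in\cP$ by \eqref{AR}. Assume that $\Ext^1(\cC,X)=0$. Every module in $\cC$ is injective or of the form $\tau Z$ with $Z\in\cC$. So, by \eqref{AR}, every map from $X$ to $\add\cC$ factors through an injective module. The injective modules outside $\cC$ lie in $\cQ$ and have no non-zero maps to $\cC$. Hence every such map factors through $\add J$, where $J$ is the sum of the indecomposable injective modules in $\cC$.

Let $J'$ be an indecomposable summand of $J$. A map $X\to J'$ factors through the minimal right almost split map $W\to J'$. Since $W\in\add\cC$, the resulting map $X\to W$ factors through $\add J$. Consequently
\[\Hom(X,J)=\rad\End(J)\cdot\Hom(X,J).\]
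Nakayama's lemma gives $\Hom(X,J)=0$, and therefore $\Hom(X,\cC)=0$.

Statement (b) is dual to (a).

(c) The module $X$ is not injective, and $\Ext^1(\tau^-X,Z)\cong D\overline{\Hom}(Z,X)=0$ for $Z\in\cC$. By (b), $\Hom(\cC,\tau^-X)=0$. So the middle term receives no non-zero map from $\cC$ either.
\end{proof}

Let $e$ be the sum of the $e_i$ with $e_iA\in\cP$. Since $\Hom(\cC,\cP)=0$, we have $eA(1-e)=0$. Thus $A^{(l)}=A/A(1-e)A\cong eAe$, and the indecomposable projective $A^{(l)}$-modules are the projective $A$-modules in $\cP$. In particular, projective dimensions and $\Ext$-groups of $A^{(l)}$-modules are the same over $A^{(l)}$ and over $A$. For an $A$-module $Z$, the largest submodule of $Z$ lying in $\modd A^{(l)}$ is $Ze$. All modules in $\cP\cup\cT$ are $A^{(l)}$-modules.

The proof of (a) below adapts that of \cite[Proposition 3.2]{JMS}. For a related result on left supports, see \cite{ACT}.

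\begin{proposition}\label{qt}
\textup{(a)} The algebra $A^{(l)}$ is quasi-tilted.

\textup{(b)} If $Z\in\add\cC$, then $Ze\in\add\cC$.
\end{proposition}

\begin{proof}
(a) A submodule of a projective $A^{(l)}$-module is cogenerated by $M$ and receives no non-zero map from $\cC$, so it lies in $\add\cP$. By \eqref{pdP}, $A^{(l)}$ has global dimension at most two. Hence the $A^{(l)}$-modules of projective dimension at most one are closed under submodules.

Let $X$ be an indecomposable $A^{(l)}$-module with $\id_{A^{(l)}}X\geqslant2$. Then $\tau^-_{A^{(l)}}X$ has a non-zero map to $eA$. Since $\tau^-_{A^{(l)}}X$ is a quotient of $\tau^-X$ (dual of \cite[Lemma VIII.5.2]{ASS}), also $\Hom(\tau^-X,eA)\neq0$. It follows that $\tau^-X\in\cP$. By Lemma \ref{chain}, $X\in\cP\cup\cT$. So the almost split sequence $0\to X\to E\to\tau^-X\to0$ lies in $\modd A^{(l)}$.

Let $E'$ be an indecomposable summand of $E$. If the irreducible map $E'\to\tau^-X$ is surjective, then $E'\in\cP$. Otherwise $E'$ is a submodule of $\tau^-X$. In both cases $\pd E'\leqslant1$. Thus $\pd E\leqslant1$, and so $\pd X\leqslant1$.

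(b) An indecomposable summand $U$ of $Ze$ lies in $\cC\cup\cP$. Suppose that $U\in\cP$. Each composition factor $S$ of $Z/Ze$ is the top of a projective module $P\in\cC$. Now $\Ext^1(S,U)$ is a quotient of $\Hom(\rad P,U)$, which vanishes because $\rad P\in\add\cC$. Hence $\Ext^1(Z/Ze,U)=0$, and the projection $Ze\to U$ extends to $Z$. So $U$ is a summand of $Z$, a contradiction.
\end{proof}

To show that $\cT$ is closed under $\tau$, we pass to derived categories. Let $\Lambda$ be a connected quasi-tilted algebra, and let $\tau_D$ be the Auslander-Reiten translation of $D^b(\modd\Lambda)$. By Happel and Reiten \cite{HRe}, $\Lambda$ is derived equivalent to a hereditary algebra or to a canonical algebra of tubular or wild type. We need the following facts (see also \cite[Section 2]{JMS}).
\begin{itemize}
\item[(D1)] Indecomposable regular modules over a tame hereditary algebra are $\tau$-periodic. In the tubular case, all indecomposable objects of the derived category are $\tau_D$-periodic \cite{Ku}.
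\item[(D2)] For indecomposable regular modules $Y,Z$ over a connected wild hereditary algebra, $\Hom(Y,\tau^nZ)\neq0$ for $n\gg0$ \cite{Ba}.
\item[(D3)] In the wild canonical case, each indecomposable object is a shift of an object in one of two classes $\cH_+$ and $\cH_0$. The class $\cH_0$ is a family of stable tubes, and each object of $\cH_+$ has a non-zero map to each of these tubes. For $Y,Z\in\cH_+$ we have $\Hom(Y,\tau_D^nZ)\neq0$ for $n\gg0$. See \cite[Theorem 2.7]{LP1}, \cite{LP2} and \cite[Lemma 2.3]{JMS}.
\end{itemize}

\begin{lemma}\label{per}
Let $Y,Z$ be indecomposable objects of $D^b(\modd\Lambda)$. Assume that for all large $n$ we have $\Hom(\tau_D^{-n}Y,Z[i])=0$ for every $i\in\mathbb Z$. Then $Y$ is $\tau_D$-periodic.
\end{lemma}

\begin{proof}
The assumption is preserved when $Y$ or $Z$ is shifted or translated. By the long exact sequences of Auslander-Reiten triangles, it is then preserved when $Y$ or $Z$ is replaced by any object of the same component.

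Suppose that $\Lambda$ is derived equivalent to a hereditary algebra $H$. If $Y$ is not a shift of a regular module, its component contains all indecomposable summands of a shift of $H$. Then $\Hom(H,\tau_D^nZ[i])=0$ for large $n$ and all $i$, which is absurd. The same argument with $DH$ shows that $Z$ is a shift of a regular module. Now $H$ is not wild by (D2), and (D1) applies.

The tubular case is covered by (D1). In the wild canonical case, (D3) rules out $Y\in\cH_+$, both for $Z\in\cH_+$ and for $Z\in\cH_0$. So a shift of $Y$ lies in a stable tube.
\end{proof}

\begin{proposition}\label{neutral}
Every $Y\in\cT$ satisfies $\pd Y\leqslant1$ and $\id Y\leqslant1$.
\end{proposition}

\begin{proof}
By duality, it suffices to prove the first inequality. Suppose that $\pd Y=2$, and let $\Lambda$ be the block of $A^{(l)}$ to which $Y$ belongs. By Lemma \ref{ext}(c), the modules $Y_n=\tau^{-n}Y$, $n\geqslant0$, lie in $\cP\cup\cT$, and $Y_{n+1}=\tau^-_\Lambda Y_n$. Over a quasi-tilted algebra, every successor of an indecomposable module of projective dimension two has injective dimension at most one \cite[Section II.1]{HRS}. Thus $\id_\Lambda Y_n\leqslant1$ for all $n$.

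We claim that every $Y_n$ lies in $\cT$. Assume this for $Y_n$, and let $Z\in\cC$. By \eqref{AR} over $A^{(l)}$,
\[\Hom(Y_{n+1},Z)=\Hom(Y_{n+1},Ze)\cong D\Ext^1(Ze,Y_n).\]
This vanishes by Proposition \ref{qt}(b) and Lemma \ref{ext}(a). So $Y_{n+1}\in\cT$, and the claim follows by induction.

The module $Me\in\add\cC$ is faithful over $A^{(l)}$, so it generates $D\Lambda$. Hence $\Hom(D\Lambda,Y_n)=0$. Together with $\id_\Lambda Y_n\leqslant1$, this gives
\[\pd Y_{n+1}\leqslant1\quad\text{and}\quad \tau_D^{-1}Y_n\cong Y_{n+1}\ \text{ in }D^b(\modd\Lambda).\]
Choose an indecomposable summand $Z$ of $Me$ which is a $\Lambda$-module. For $n\geqslant1$ we have $\Hom(Y_n,Z)=0$ by the claim and $\Ext^1(Y_n,Z)=0$ by Lemma \ref{ext}(b). The higher $\Ext$-groups vanish because $\pd Y_n\leqslant1$. Lemma \ref{per} now gives $Y\cong Y_n$ for some $n\geqslant1$. This contradicts $\pd Y=2$.
\end{proof}

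\begin{proof}[Completion of the proof of Theorem \ref{thm1}]
\emph{The decomposition and} (iv). A module $Y\in\cT$ is neither projective nor injective. Proposition \ref{neutral} and Lemma \ref{ext}(b) give $\Hom(Z,\tau Y)\cong D\Ext^1(Y,Z)=0$ for $Z\in\cC$. The dual of Lemma \ref{ext}(c) gives $\Hom(\tau Y,\cC)=0$. So $\tau Y\in\cT$, and dually $\tau^-Y\in\cT$. As $\add\cT$ is closed under extensions, $\cT$ is a union of regular components.

Let $X\in\cP$, and let $X'$ be a neighbour of $X$ in $\Gamma_A$. Then $X'$ is a summand of $\rad X$, or of the middle term of an almost split sequence starting or ending at $X$. By Lemmas \ref{chain} and \ref{ext}(c), $\Hom(\cC,X')=0$. Since $X'\notin\cT$, we get $X'\in\cP$. Thus $\cP$, and dually $\cQ$, is a union of components.

The minimal almost split maps at the modules of $\cP\cup\cT$ lie in $\modd A^{(l)}$, so they remain minimal almost split there. Together with Lemma \ref{ext}(c), Proposition \ref{qt}(a) and their duals, this proves (iv).

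\emph{Proof of} (i). The category $\add\cT$ consists of the modules with no non-zero maps to or from $\cC$, so it is closed under images and extensions. It is also closed under kernels and cokernels, because $\Ext^1(\cT,\cC)=0=\Ext^1(\cC,\cT)$. It is therefore an abelian length category. Since $\Hom(\cT,A)=0=\Hom(DA,\cT)$, the translation $\tau$ is an autoequivalence of $\add\cT$, and it permutes the simple objects. For simple objects $S,S'$ we have $\Ext^1(S,S')\cong D\Hom(S',\tau S)$. This is zero unless $S'\cong\tau S$, and then it has dimension one over both $\End(S)$ and $\End(S')$.

Each simple object $S$ is $\tau$-periodic. Otherwise, for every $r$, the matrix with entries
\[\operatorname{length}\Hom(\tau^iS,\tau^jS)-\operatorname{length}\Ext^1(\tau^iS,\tau^jS),\qquad 0\leqslant i,j\leqslant r,\]
would be triangular with non-zero diagonal, lengths being taken over the base ring. As $\pd\tau^iS\leqslant1$, each row is given by a linear form on $K_0(A)$. The classes $[\tau^jS]$, $j\geqslant0$, would then be linearly independent, which is impossible.

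By Gabriel's criterion for uniserial categories \cite[8.3]{Ga}, $\add\cT$ is now a direct sum of uniserial categories, one for each $\tau$-orbit of simple objects. Each of them forms a stable tube whose mouth consists of pairwise orthogonal bricks. Such a tube is generalized standard \cite[Section 5]{S}.

\emph{Cogeneration and} (ii). Let $X\in\cP$, and let $U$ be the intersection of the kernels of all maps from $X$ to $\cC$. Then $X/U$ embeds in a module of $\add\cC$, so $X/U=X'\oplus Z'$ with $X'\in\add\cP$ and $Z'\in\add\cC$. Given $g\colon U\to Z$ with $Z\in\cC$, form the pushout
\[0\to Z\to E\to X'\oplus Z'\to0\]
of $0\to U\to X\to X/U\to0$ along $g$. Since $\Ext^1(X',Z)=0$, we can write $E=E'\oplus X'$, where $E'\supseteq Z$ is an extension of $Z'$ by $Z$. By Lemma \ref{chain}, $E'\in\add\cC$. So the induced map $X\to E'$ vanishes on $U$, which means that $g=0$.

Also $\Hom(\cC,U)=0$, and therefore $U\in\add\cT$. Then $\tau^-U\in\add\cT$, so $\Hom(\tau^-U,X/U)=0$, and $\Ext^1(X/U,U)=0$ by \eqref{AR}. As $X$ is indecomposable and $U\neq X$, we get $U=0$. Hence $\cP$ is cogenerated by $\cC$, and dually $\cQ$ is generated by $\cC$. Statement (ii) follows from this and the definitions of $\cP$, $\cT$ and $\cQ$.

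\emph{The factorization in} (iii). Let $X\in\cP$ and $Y\in\cQ$. Let $F\subseteq\Hom(X,Y)$ consist of the maps factoring through $\add\cC$. Since $Y$ is generated by $\cC$, $F$ contains all maps factoring through a projective module. Suppose that $F\neq\Hom(X,Y)$, and choose $0\neq\varphi\in D\underline{\Hom}(X,Y)$ vanishing on $F$. Under \eqref{AR}, $\varphi$ corresponds to a non-split sequence
\[0\to\tau X\to E\to Y\to0.\]
By naturality, its pullback along a map $v\colon Z\to Y$ with $Z\in\cC$ corresponds to $\varphi(v\circ-)=0$. So every map from $\cC$ to $Y$ lifts to $E$.

Let $E'$ be the sum of the images of all maps from $\cC$ to $E$. We obtain an exact sequence
\[0\to U\to E'\xrightarrow{\ p\ }Y\to0,\]
where $U\ne0$ because the first sequence does not split. As a submodule of $\tau X\in\cP$, the module $U$ lies in $\add\cP$. Therefore $p$ induces bijections $\Hom(Z,E')\to\Hom(Z,Y)$ for all $Z\in\add\cC$.

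Suppose that $j\colon Z\to E'$ is a split monomorphism with $Z\in\cC$, and let $s\colon Z\to W$ be minimal left almost split. Since $Y\notin\cC$, the map $pj$ factors through $s$. The bijections for $W$ and $Z$ show that $j$ factors through $s$, which is impossible. So $E'$ has no summand in $\cC$. Being generated by $\cC$, it lies in $\add\cQ$, and $\Ext^1(\cC,E')=0$ by Lemma \ref{ext}(a). The long exact sequence now gives $\Ext^1(\cC,U)=0$. This contradicts Lemma \ref{ext}(a), because $0\neq U\in\add\cP$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

The algebra $A$ is a string algebra with two Kronecker bands joined by a bridge. Algebras of this kind are well known from the study of the Ziegler spectrum; see for instance \cite{BP}. We use the following results of Butler and Ringel \cite{BR}. The indecomposable modules are the string modules and the band modules, and the band modules form homogeneous tubes. The arrows of $\Gamma_A$ between string modules arise by adding a hook or a cohook at one end of a string. A hook gives a monomorphism from the module of the shorter string, and a cohook gives an epimorphism onto it.

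Paths are composed from left to right. Let $H'$ and $H''$ be the Kronecker quotient algebras of $A$ with vertices $1,2$ and $2,3$, respectively. The duality $D$, combined with the symmetry $1\leftrightarrow3$, $\alpha\leftrightarrow\gamma$, $\beta\leftrightarrow\delta$, is a self-duality of $\modd A$. For $m,n\geqslant0$ consider the alternating strings
\[u_m=\cdots\beta\alpha^{-1}\beta\quad\text{of length }m,\qquad v_n=\delta\gamma^{-1}\delta\cdots\quad\text{of length }n,\]
where $u_0=v_0$ is the trivial string at $2$. Let $Z(m,n)$ be the module of the string $u_mv_n$. These modules are pairwise non-isomorphic, and we denote the set of them by $\cC$.

A string involving arrows of both $H'$ and $H''$ must contain $\beta\delta$ or its inverse. The relations then force it to be $u_mv_n$ or its inverse, with $m,n\geqslant1$. Hence every indecomposable module outside $\cC$ is a module over $H'$ or over $H''$.

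For even $m$, the modules $Z(m,0)$ are the preprojective $H'$-modules. For odd $m$, they form the tube of $\Gamma_{H'}$ on which $\alpha$ is not invertible. Let $\cQ$ consist of the other indecomposable $H'$-modules, that is, the preinjective ones and those in the remaining tubes. Dually, let $\cP$ consist of the indecomposable $H''$-modules not of the form $Z(0,n)$. Then $\cP$, $\cC$ and $\cQ$ partition the indecomposable $A$-modules.

\begin{lemma}
The set $\cC$ is a component of $\Gamma_A$.
\end{lemma}

\begin{proof}
The following table lists all hooks and cohooks that can be added to $u_mv_n$.
\[\begin{array}{llll}
\text{end}&\text{condition}&\text{word added}&\text{arrow of }\Gamma_A\\ \hline
\text{left}&m\text{ even}&\alpha^{-1}\beta&Z(m,n)\to Z(m+2,n)\\
\text{left}&m\text{ odd}&\beta\alpha^{-1}&Z(m+2,n)\to Z(m,n)\\
\text{left}&m=0&\beta\delta\gamma^{-1}&Z(1,n+2)\to Z(0,n)\\
\text{right}&n\text{ odd}&\gamma^{-1}\delta&Z(m,n)\to Z(m,n+2)\\
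\text{right}&n\text{ even}&\delta\gamma^{-1}&Z(m,n+2)\to Z(m,n)\\
\text{right}&n=0&\alpha^{-1}\beta\delta&Z(m,0)\to Z(m+2,1)
\end{array}\]
So these operations preserve $\cC$.

The strings in $\cQ$ are the strings over $H'$ such that each end is either at the vertex $1$, or at the vertex $2$ and incident with $\alpha$. Since $\alpha\gamma=\alpha\delta=0$, a hook or cohook at such an end consists of two letters from $H'$ and produces an end of the same kind. So these operations preserve $\cQ$, and dually $\cP$. It follows that $\cC$ is a union of components.

By the table, two modules $Z(m,n)$ are connected in $\Gamma_A$ whenever their indices agree modulo $2$. The four parity classes are joined by the arrows $Z(1,2)\to Z(0,0)$, $Z(0,0)\to Z(2,1)$ and $Z(1,3)\to Z(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Let $Y\in\cQ$ and $Z=Z(m,n)$. Since $\Hom(Y,Ze_3)=0$, the space $\Hom(Y,Z)$ embeds in $\Hom(Y,Z/Ze_3)$. The $H'$-module $Z/Ze_3$ is the direct sum of $Z(m,0)$ and copies of $Z(0,0)$. Over the Kronecker algebra, there is no non-zero map from a preinjective module or from a tube to a preprojective module or to another tube. Hence $\Hom(\cQ,\cC)=0$, and dually $\Hom(\cC,\cP)=0$. So $\cC$ has no external short path.

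The image of a map from $\cQ$ to $\cP$ is a direct sum of copies of $Z(0,0)$, so $\Hom(\cQ,\cP)=0$ as well. Thus a short path starting in $\cQ$ stays in $\cQ$, and one ending in $\cP$ lies in $\cP$. The components of $\Gamma_A$ in $\cQ$ and $\cP$ are components of $\Gamma_{H'}$ and $\Gamma_{H''}$, because their almost split maps lie in $\modd H'$ and $\modd H''$. No component of a Kronecker algebra has an external short path, and (i) follows.

(ii) For $m$ even and $n$ odd, both ends of $u_mv_n$ admit a hook. By \cite{BR}, there is an almost split sequence
\[0\to Z(m,n)\to Z(m+2,n)\oplus Z(m,n+2)\to Z(m+2,n+2)\to0.\]
Therefore $\tau^{-k}Z(0,n)=Z(2k,n+2k)$ for all odd $n$ and all $k\geqslant0$. So the modules $Z(0,1),Z(0,3),Z(0,5),\dots$ are not periodic, and they lie in pairwise different $\tau$-orbits. The only projective module in $\cC$ is $Z(2,1)=e_1A$, and the only injective module is $Z(1,2)=D(Ae_3)$.

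(iii) Let $\cC'$ be a component without external short paths over a $K$-algebra with at most two simple modules, and let $B$ be the quotient by its annihilator. If $\cC'$ is semi-regular, it is generalized standard \cite[Corollary 1.4]{JMS}, and hence almost periodic.

Otherwise $B^{(l)}$ and $B^{(r)}$ each have at most one simple module. Having finite global dimension, they are zero or division algebras, so they have no almost split sequences. Theorem \ref{thm1}(iv) then gives $\Gamma_B=\cC'$. By \cite[Theorem 1.2]{CT}, a representation-infinite algebra over a perfect field has infinitely many components. So $\cC'$ is finite.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

In this section $A$ is finite dimensional over an algebraically closed field $K$. The following lemma is clear for uncountable $K$, since components are countable. The argument for arbitrary $K$ is that of Chang and Tang \cite{CT}, and we give it in the form needed here.

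\begin{lemma}\label{galois}
Let $N$ be a $K[t]$-$A$-bimodule which is free of finite rank over $K[t]$. Assume that the modules $Y_\lambda=N/(t-\lambda)N$, $\lambda\in K$, are indecomposable and pairwise non-isomorphic. Then they lie in infinitely many components of $\Gamma_A$.
\end{lemma}

\begin{proof}
Put $b=1+(\dim A)^2$. For indecomposable $X$, both $\tau X$ and $\tau^-X$ have dimension at most $(b-1)\dim X$. So the immediate successors of $X$ in $\Gamma_A$ have total dimension at most $b\dim X$, and the same holds for the immediate predecessors. Applying this to a neighbour $X'$ of $X$ gives $\dim X'\geqslant b^{-1}\dim X$. Hence each vertex has at most $c=2b^2$ neighbours.

Suppose that all $Y_\lambda$ lie in the components of $Y_{\lambda_1},\dots,Y_{\lambda_r}$. Choose a finitely generated subfield $K_0\subseteq K$ containing $\lambda_1,\dots,\lambda_r$, over which $A$ and $N$ are defined. The group $G=\Aut(K/K_0)$ acts on the matrices describing modules and homomorphisms. It therefore acts on $\Gamma_A$, and $\sigma\in G$ sends $Y_\lambda$ to $Y_{\sigma(\lambda)}$.

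Given $\lambda\in K$, take a walk $X_0,\dots,X_s$ in $\Gamma_A$ from some $Y_{\lambda_i}$ to $Y_\lambda$. Let $G_j$ be the subgroup fixing each of the vertices $X_0,\dots,X_j$. Then $G_0=G$ and $[G_{j-1}:G_j]\leqslant c$. The size of the $G$-orbit of $\lambda$ divides $[G:G_s]$, so it has no prime factor larger than $c$.

Let $k$ be the prime field and $k_1$ its algebraic closure in $K_0$. Choose a prime $p$ larger than $c$ and $[k_1:k]$, and an element $\lambda\in K$ of degree $p$ over $k$. Then $\lambda$ is separable of degree $p$ over $k_1$, and hence over $K_0$. As $K$ is algebraically closed, the $G$-orbit of $\lambda$ has exactly $p$ elements, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Drozd's theorem \cite{Dr}, an algebra is either tame or wild. If $A$ is wild, there is a $K\langle x,y\rangle$-$A$-bimodule $N$, free of finite rank over $K\langle x,y\rangle$, such that the exact faithful functor $F=-\otimes N$ on finite dimensional modules preserves indecomposability and reflects isomorphism classes. For $a\in K$, let $S_a$ be the one-dimensional module on which $x=a$ and $y=0$.

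(i) Suppose that $A$ is wild. For $a,\lambda\in K$, let $U_{a,\lambda}$ be the space $K^2$ with
\[x=\begin{pmatrix}a&1\\0&a\end{pmatrix},\qquad y=\begin{pmatrix}0&\lambda\\0&0\end{pmatrix}.\]
For fixed $a$ these modules are indecomposable and pairwise non-isomorphic, with top and socle $S_a$. So there are non-zero maps
\[F(S_a)\to F(U_{a,\lambda})\to F(S_a).\]
By Lemma \ref{galois}, some $F(U_{a,\lambda})$ lies outside the component of $F(S_a)$. Thus this component has an external short path. By Lemma \ref{galois} again, the modules $F(S_a)$, $a\in K$, lie in infinitely many components. This contradicts the hypothesis, so $A$ is tame.

By Crawley-Boevey's theorem \cite{CB}, almost all indecomposable modules of a given dimension $d$ lie in stable tubes of rank one. Each such tube has at most one module of dimension $d$, so we may discard the finitely many tubes with external short paths. For each remaining tube $\cC$, the algebra $A/\ann_A(\cC)$ is tame concealed or tubular \cite[Corollary 1.7]{JMS}. By Lemma \ref{ann}, only finitely many such quotient algebras occur.

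Over a tame concealed or tubular algebra, almost all indecomposable modules of dimension $d$ lie in one-parameter families indexed by positive vectors of total dimension $d$ in the radical of the Euler form \cite[Sections 4.3 and 5.2]{R}. This radical has rank at most two, so the number of these vectors is bounded linearly in $d$. Hence $A$ has linear growth.

(ii) Quotients of tame algebras are tame. Conversely, suppose that $B$ is wild, and take $N$ and $F$ as above for $B$. By Lemma \ref{galois}, some $F(S_a)$ is not in $\cC$. By Theorem \ref{thm1}(iv), it is a module over $B'=B/BwB$, where $B'$ is $B^{(l)}$ or $B^{(r)}$ and $w$ is the corresponding idempotent. The $K\langle x,y\rangle$-module $Nw$ is finitely generated projective, hence free, and its rank is $\dim F(S_a)w=0$. So $Nw=0$, the functor $F$ takes values in $\modd B'$, and $B'$ is wild.
\end{proof}

\end{document}
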